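\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\KMW}{K^{\rm MW}}
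\newcommand{\KM}{K^{\rm M}}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\begin{document}

\title{The Gersten conjecture fails for the motivic sphere over a DVR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42; 55T15; 55Q45; 19D45}
\keywords{Gersten conjecture; Milnor-Witt cycle modules; motivic stable stems; Adams-Novikov spectral sequence}

\begin{abstract}
Over a field, the homotopy sheaves of the motivic sphere are unramified and have Gersten resolutions. We show that this fails over every DVR of mixed characteristic $(0,p)$, in infinitely many degrees. For odd $p$ we identify the obstruction: the $p$-primary kernel of the map from the motivic stable stems of $\Z_{(p)}$ to those of $\Q$ is the classical Adams-Novikov $E_2$-term modulo its permanent cycles. In particular the axiom R5 of Balwe, Hogadi and Pawar, which holds for Milnor-Witt $K$-theory, fails for higher stems of the sphere. As a corollary, we get essential maps between motivic spheres over $\Z$ which are null over every field.
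\end{abstract}

\maketitle

\section{Introduction}

Morel's $\A^1$-algebraic topology over a field rests on the fact that homotopy sheaves are unramified and are resolved by their Gersten complexes \cite{Morel05,Morel12}. Feld \cite{Feld} recast the stable theory in terms of Milnor-Witt cycle modules. Balwe, Hogadi and Pawar \cite{BHP} began to extend it to an excellent DVR. They isolated an axiom, R5, which asks that the residue maps from the generic to the special fibre be surjective. They proved that R5 makes the Gersten complex exact in positive degrees, and that $\KMW$ satisfies it. Their example of a module violating R5 is one concentrated on the closed point.

Milnor-Witt $K$-theory is the zeroth stem of the motivic sphere $\one$. Whether Morel's theory extends to a DVR is therefore, first of all, a question about the other stems. We answer it in this article.

For a scheme or ring $S$, put $\pi_{a,b}(S)=[S^{a,b},\one]_{\SH(S)}$. Let $\sO$ be a DVR with fraction field $F$ of characteristic $0$ and residue field $k$ of characteristic $p>0$. Define the \emph{Gersten kernel}
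$$G_{a,b}(\sO)=\Ker\big(\pi_{a,b}(\sO)\to\pi_{a,b}(F)\big).$$
By localization, it is also the cohomology in degree $1$ of the Gersten (Cousin) complex of $\Spec\sO$ in the next higher stem. The Gersten conjecture for the sphere over $\sO$ is the statement that all these groups vanish. Let
$$E^{s,t}=\Ext^{s,t}_{\MU_*\MU}(\MU_*,\MU_*)\otimes\Z_{(p)}$$
be the $E_2$-term of the classical Adams-Novikov spectral sequence at $p$. Let $Z^{s,t}\subset E^{s,t}$ be the subgroup of permanent cycles, that is, of classes on which all differentials vanish. For $n>0$ we construct Gysin homomorphisms
$$\gamma:E^{s,2n}\longrightarrow G_{2n-s-2,\,n-1}(\sO).$$

\begin{theorem}[Failure of the Gersten conjecture]\label{main}
Let $\sO$ be any DVR of mixed characteristic $(0,p)$.
\begin{enumerate}
\item If $p$ is odd, then $\gamma(x)\neq0$ for every $x\in E^{s,2n}$ which is not a permanent cycle.
\item If $p=2$, then $\gamma(\alpha_{4j+3})\ne0$ for all $j\geq0$, where $\alpha_{4j+3}$ generates $E^{1,8j+6}$.
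\end{enumerate}
In particular $G_{a,b}(\sO)\neq0$ for infinitely many $(a,b)$. This holds for $(a,b)=(2n-4,n-1)$ with $n=(p-1)p^{i+1}$, $i\geq1$, if $p$ is odd, and for $(a,b)=(8j+3,4j+2)$ if $p=2$.
\end{theorem}

\noindent The theorem applies to henselian $\sO$. So the Nisnevich homotopy sheaves of the sphere are not unramified over any DVR of mixed characteristic. At odd primes there is a converse: up to a divisible group, the Adams-Novikov differentials account for the whole kernel.

\begin{theorem}[The Gersten kernel]\label{kernel}
Let $p$ be odd, and suppose that the ramification index $e=v(p)$ of $\sO$ is prime to $p$.
\begin{enumerate}
\item The kernel of $\gamma$ on $E^{s,2n}$ is $Z^{s,2n}$.
\item The group $G_{a,b}(\sO)\otimes\Z_{(p)}$ is the sum of a divisible subgroup and the subgroup generated by the classes $[u_1]\cdots[u_j]\gamma(x)$ of bidegree $(a,b)$, where $u_i\in\sO^\times$ and $x$ is not a permanent cycle.
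\item Suppose that $k$ is perfect and $b\geq0$, or that $k$ is algebraic over $\F_p$ and $b$ is arbitrary. Then
$$G_{a,b}(\sO)\otimes\Z_{(p)}\;\cong\;E^{2b-a,\,2b+2}\big/Z^{2b-a,\,2b+2}.$$
\end{enumerate}
\end{theorem}

\noindent For example, $\pi_{a,b}(\Z_{(p)})\to\pi_{a,b}(\Q)$ is $p$-locally injective in all weights $b<p^2(p-1)-1$, and it fails to be so in weight $p^2(p-1)-1$ because of Toda's differential. For $p=3$ that failure occurs in $\pi_{32,17}(\Z_{(3)})$. We also obtain the following consequences.

\begin{corollary}\label{r5}
Let $p$ be odd and let $\sO$ be any DVR of mixed characteristic $(0,p)$. The residue map $\pi_{a+1,b}(F)[\frac12]\to\pi_{a+2,b+1}(k)[\frac12]$ fails to be surjective for infinitely many $(a,b)$. Thus R5 fails for the stems of the sphere, already for a single valuation.
\end{corollary}

\begin{corollary}\label{phantom}
For every prime $p$, infinitely many groups $\pi_{a,b}(\Z)$ contain a nonzero $p$-power torsion element which vanishes in $\pi_{a,b}(K)$ for every field $K$. For large $N$, such an element is represented by an unstable pointed map $S^{a+2N-1,b+N}\to\A^N-0$ over $\Z$ which is null over every field.
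\end{corollary}

The proof has two halves. In characteristic $p$, every class of $E^{s,2n}$ is a homotopy class of the motivic sphere. On the other hand, the residue of a class in characteristic $0$ must be a permanent cycle. To see this we replace the $p$-adic valuation of $F$ by an element of $\Gal(\overline F/F(\mu_{p^\infty}))$ whose Kummer character is that valuation. Over its fixed field the Adams-Novikov tower becomes two copies of the topological one.

\begin{remark}
For algebraic $K$-theory with finite coefficients, the Gersten conjecture over a DVR is a theorem of Gillet \cite{Gillet} and Geisser-Levine \cite{GL}. The recent counterexamples for $K$-theory in \cite{Feld26,OAI} are ramified regular local rings of dimension two. Theorem \ref{main} concerns dimension one and includes $\Z_{(p)}$. At the prime $2$ it has a classical analogue: the group $L^s_1(\Z)=\Z/2$ of the de Rham invariant dies over $\Q$. We know of no earlier example of this kind at odd primes. The zeroth stem over $\Z$ was recently computed by R\"ondigs \cite{Ron}.

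We do not settle the Gersten conjecture for the algebraic, Milnor or Milnor-Witt $K$-theory of a DVR. The divisible group in Theorem \ref{kernel}(2) is the place of that problem here. At $p=2$ we prove only the non-vanishing in Theorem \ref{main}(2).
\end{remark}

\begin{remark}
An essential input is the recent proof of the Hopkins-Morel isomorphism over every base by Bachmann and Hopkins \cite{BH26}. They also compute the $p$-complete stable stems in characteristic $p$, so Proposition \ref{charp} is theirs. Lemma \ref{purity} is a routine consequence of their work and of \cite{Spi18}. That the Adams-Novikov $E_2$-term is the homotopy of the cofibre of $\tau$ over $\mathbb C$ is due to Isaksen \cite{Isa}, building on \cite{HKO}. The fact that $\tau$ dies on passing to characteristic $p$ is exploited by Annala and Elmanto \cite{AE}. Lemma \ref{compare} and Proposition \ref{realize} are variants of results in \cite{HKO,Lev15,BBX}, proved here in the form we need. All quoted results are collected in the Appendix.
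\end{remark}

\section{Preliminaries on the Adams-Novikov tower}

\begin{notation}
For $X\in\SH(\Z)$ and a field $K$, let $\Gamma_b(K,X)$ be the spectrum of maps $S^{0,b}\to X_K$, and put $\pi_{a,b}(K,X)=\pi_a\Gamma_b(K,X)$. We call $b$ the weight. We write $\hG_b$ and $\hpi_{a,b}$ for the $p$-completed spectrum and its homotopy groups, and we omit $X$ when $X=\one$. A unit $u$ gives a class $[u]\in\pi_{-1,-1}$. Connectivity of motivic spectra refers to the homotopy $t$-structure. Signs will play no role.
\end{notation}

Let $I$ be the fibre of $\one\to\MGL$ and $I^s$ its $s$-th smash power. The Adams-Novikov tower is given by the cofibre sequences
$$I^{s+1}\to I^s\to\MGL\wedge I^s.$$
Let $J^s$ be the topological analogue, formed with $\MU$, and put $C^{s,2m}=\pi_{2m-s}(\MU\wedge J^s)$. These free abelian groups form the normalized cobar complex $(C^{\bullet,2m},d)$. It vanishes for $s>m$, and its $p$-localized cohomology is $E^{s,2m}$.

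The spectrum $\MGL\wedge I^s$ is a sum of copies of $\Sigma^{2m-s,m}\MGL$, finitely many for each $m$. The formal group law of $\MGL$ gives maps $C^{s,2m}\to\pi_{2m-s,m}(\MGL\wedge I^s)$ over $\Z$, under which $d$ corresponds to the differential $d_1$ of the tower \cite{NSO}. The \emph{symbol} of an element of $\pi_{a,b}(K,I^s)$ is its image in $\pi_{a,b}(K,\MGL\wedge I^s)$. A symbol is a cycle for all differentials of the tower.

\begin{definition}
Let $p$ be odd. A field $K$ is \emph{special} if it has characteristic $0$, contains $\mu_{p^\infty}$ and has $p$-cohomological dimension at most $1$. For such $K$ put $U=\varprojlim K^\times/p^r$.
\end{definition}

Over a special field, a compatible system of $p$-power roots of unity gives an element of the Tate module of $\KMW_1(K)=\pi_{-1,-1}(K)$. It lifts to a class $\tau\in\hpi_{0,-1}(K)$ whose image generates $H^0(K,\Z_p(1))$.

\begin{lemma}\label{layers}
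Let $K$ be a field.
\begin{enumerate}
\item The group $\pi_{a,b}(K,\MGL\wedge I^s)$ is zero if $a+s<2b$, and is $C^{s,2b}$ if $a+s=2b$. If $a+s=2b+1$, it is generated by the products $[u]c$ with $u\in K^\times$ and $c\in C^{s,2b+2}$.
\item If $K$ has characteristic $p$, then $\hpi_{*,*}(K,\MGL\wedge I^s)=\widehat{K}^{\rm M}_*(K)\otimes C^{s,*}$, where $\widehat{K}^{\rm M}_j=\varprojlim\KM_j/p^r$ lies in bidegree $(-j,-j)$.
\item If $K$ is special, then $\hpi_{*,*}(K,\MGL\wedge I^s)=(\Z_p\oplus U)[\tau]\otimes C^{s,*}$, where $U$ lies in bidegree $(-1,-1)$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the left-hand tensor factor is $\Z_p$-flat and $d_1=1\otimes d$.
\end{lemma}
\begin{proof}
By \ref{A:HM}, $\MGL\wedge I^s$ has a filtration with quotients $\Sigma^{2m-s,m}\HZ\otimes C^{s,2m}$, whose $m$-th stage is $(m-s)$-connective. This gives a spectral sequence from $\pi_{*,*}(K,\HZ)\otimes C^{s,*}$ to $\pi_{*,*}(K,\MGL\wedge I^s)$, finite in each bidegree, and similarly after completion. If a class $y$ of motivic cohomology lifts to the sphere, then $y\otimes c$ survives and is represented by the product $yc$.

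The group $H^i(K,\Z(j))$ contributes to the bidegrees with $a+s-2b=2j-i$. By \ref{A:fields}, the only nonzero groups with $2j-i\leq1$ are $H^0(K,\Z(0))=\Z$ and $H^1(K,\Z(1))=K^\times$. Both lift to the sphere. Since differentials lower $a+s-2b$ by one, (1) follows.

In (2) and (3), the left-hand factor is $\hpi_{*,*}(K,\HZ)$ and is torsion free, by \ref{A:fields}. All its elements lift to the $p$-complete sphere, since $\KMW_*\to\KM_*$ is onto and $\tau$ lifts. So the spectral sequence degenerates, and $d_1$ is linear over these elements.
\end{proof}

\begin{definition}\label{h}
Let $y\in\pi_{2n-s,n}(K)_{(p)}$. By Lemma \ref{layers}(1), $y$ lifts to $I^s$, and the symbol of a lift is a cocycle in $C^{s,2n}_{(p)}$. Two lifts differ by the boundary of an element of $C^{s-1,2n}_{(p)}$. So the symbol has a well defined class
$$h(y)\in E^{s,2n}.$$
The same definition applies to $y\in\pi_{2n-s,n}(K,\one/I^r)_{(p)}$ when $r\geq s+2$. The homomorphism $h$ is compatible with extensions of $K$. Since $\eta$ lifts to $I$ with symbol $\alpha_1$, we have $h(\eta y)=\alpha_1h(y)$ whenever both sides are defined.
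\end{definition}

\begin{lemma}\label{converge}
Let $p$ be odd and let $K$ be a field which is not formally real. For $N>a-b$, the map $\hpi_{a,b}(K,I^{s+N})\to\hpi_{a,b}(K,I^s)$ is zero. In particular $\lim_s\hG_b(K,I^s)=0$, and the tower induces a finite filtration on $\hpi_{a,b}(K)$.
\end{lemma}
\begin{proof}
Invert $2$. Then $\eta=0$ over $K$, so $\one\to\MGL$ is an isomorphism on the zeroth homotopy module by \ref{A:conn}. Hence $I\to\one$ factors through the $1$-connective cover $\one_{\geq1}$. Thus $I^{s+N}\to I^s$ factors through the $N$-connective spectrum $I^s\wedge(\one_{\geq1})^{\wedge N}$.
\end{proof}

\begin{proposition}[Bachmann-Hopkins]\label{charp}
Let $k$ be a perfect field of characteristic $p$. If $p=2$, assume $k=\F_2$. For $n>0$ the group $\pi_{2n-s,n}(k)$ is torsion, and $h$ maps its $p$-primary part isomorphically onto $E^{s,2n}$.
\end{proposition}
\begin{proof}
We have $\KM_j(k)/p=0$ for $j>0$. By Lemma \ref{layers}(2), the $s$-th layer of the completed tower in weight $n$ has its only homotopy group, $C^{s,2n}\otimes\Z_p$, in degree $2n-s$. So $\lim_r\hG_n(k,\one/I^r)$ has homotopy $E^{s,2n}\otimes\Z_p$ in degree $2n-s$, for every integer $n$.

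We claim that $\lim_r\hG_n(k,I^r)=0$. For odd $p$ this is Lemma \ref{converge}. Let $p=2$ and $X=\one/(2,\eta)$. The homotopy modules of $X$ are killed by $\eta^2$. So each Postnikov truncation $X_{\leq m}$ is a finite extension of shifts of homotopy modules killed by $\eta$. These are $\MGL$-modules by \ref{A:conn}, so $\lim_r\Gamma_n(k,I^r\wedge X_{\leq m})=0$. As the $I^r$ are connective and $m$ is arbitrary, $\lim_r\Gamma_n(k,I^r\wedge X)=0$. Thus $\eta$ acts bijectively on the bigraded homotopy of $\lim_r\Gamma_*(k,I^r/2)$. This homotopy vanishes in negative weights, by \ref{A:two}(1) and the first paragraph. Hence it vanishes in all weights, and the claim follows.

For $n>0$, the groups $\hpi_{*,n}(k)$ are therefore the finite groups $E^{*,2n}$. Also $\Gamma_n(k)\otimes\Q=0$ by \ref{A:fields}. The arithmetic square now gives $\Gamma_n(k)_{(p)}\simeq\hG_n(k)$.
\end{proof}

From now on we regard $E^{s,2n}$, for $n>0$, as a subgroup of $\pi_{2n-s,n}(\F_p)$.

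\begin{lemma}\label{compare}
Let $K$ be special. After multiplying $\tau$ by a unit of $\Z_p$, there is a map of towers of spectra
$$\varphi:J^s\to\hG_0(K,I^s)$$
which on the homotopy of the layers sends $c\in C^{s,2m}$ to $\tau^mc$.
\end{lemma}
\begin{proof}
The homomorphism from the constant group $\mu_{p^\infty}(K)$ to $\Gm$ induces $B\mu_{p^\infty}(K)\to B\Gm$. Pull back the first Chern class along this map. Since $B\mu_{p^\infty}(K)\to\CP^\infty$ is a $p$-adic equivalence, we get a reduced class $w\in\hG_{-1}(K,\MGL)^2(\CP^\infty)$.

By Lemma \ref{layers}(3), the cofibre of $\tau:\hG_0(K,\MGL)\to\hG_{-1}(K,\MGL)$ has a single homotopy group, namely $U$ in degree $-1$. As $H^1(\CP^\infty,U)=0$, we can write $w=\tau\xi$ with $\xi\in\hG_0(K,\MGL)^2(\CP^\infty)$ reduced. The restriction of $\xi$ to $S^2$ is an element of $\Z_p$. It is a unit, because the image of $w$ in mod $p$ motivic cohomology over $\overline K$ is the class in $H^2(B\mu_{p^\infty},\mu_p)$ of the Kummer extension, which is nonzero. Rescale $\tau$ so that this unit is $1$. Then $\xi$ is a complex orientation. It gives a ring map $\varphi:\MU\to\hG_0(K,\MGL)$.

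Since $\mu_{p^\infty}(K)\to\Gm$ is a homomorphism, $w$ obeys the formal group law of $\MGL$. Moreover $\tau$ is a nonzerodivisor on the completed cohomology of powers of $\CP^\infty$, by Lemma \ref{layers}(3). Hence $\varphi$ sends the coefficient $a_{ij}$ of the universal law to $\tau^{i+j-1}a_{ij}$. Comparing the two Chern classes in $\MGL\wedge\MGL$ shows in the same way that $\varphi\wedge\varphi$ sends the generator $b_i\in\MU_{2i}\MU$ to $\tau^ib_i$. These elements, inserted in the various factors, generate the rings $\pi_*\MU^{\wedge(s+1)}$.

Finally, $\hG_0(K,-)$ is exact and lax monoidal. So $\varphi$, viewed as a map under the sphere, induces a map $J\to\hG_0(K,I)$ on fibres. Its smash powers form the required map of towers.
\end{proof}

\section{Gysin and residue maps}

Let $S$ be a scheme and $f$ a function on it. Let $i:T\to S$ be the zero locus of $f$ and $j:V\to S$ the complement. Put $\Lambda=i^*j_*\one_V$, a ring in $\SH(T)$. By localization, $\one_S$ is the fibre product of $j_*\one_V$ and $i_*\one_T$ over $i_*\Lambda$. This gives a Mayer-Vietoris sequence of $\pi_{*,*}(S)$-modules
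\begin{equation}\label{MV}
\pi_{a,b}(V)\oplus\pi_{a,b}(T)\to\pi_{a,b}(\Lambda)\xrightarrow{\ \delta\ }\pi_{a-1,b}(S)\to\pi_{a-1,b}(V)\oplus\pi_{a-1,b}(T).
\end{equation}
It is natural in $S$, and it depends only on the closed set $T$.

\begin{definition}
The \emph{Gysin map} $\gamma_f:\pi_{a,b}(T)\to\pi_{a-2,b-1}(S)$ is $\gamma_f(x)=\delta([f]\cdot x)$.
\end{definition}

By \eqref{MV}, $\gamma_f(x)$ restricts to zero on both $V$ and $T$. For the rest of this section $S=\Spec\sO$ and $f=\varpi$ is a uniformizer. The map $\gamma$ of the Introduction is the composite
$$E^{s,2n}\subset\pi_{2n-s,n}(\F_p)\to\pi_{2n-s,n}(k)\xrightarrow{\ \gamma_\varpi\ }G_{2n-s-2,n-1}(\sO).$$
Consider the map in $\SH(k)$
$$\theta=(1,[\varpi]):\one\oplus\Sigma^{-1,-1}\one\longrightarrow\Lambda.$$
For cellular $X\in\SH(\sO)$, the natural map $\Lambda\wedge i^*X\to i^*j_*j^*X$ is an equivalence. Indeed both sides preserve colimits, and they agree on spheres.

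\begin{lemma}\label{purity}
The maps $\theta\wedge\MGL$ and $\theta[\frac12]$ are equivalences.
\end{lemma}
\begin{proof}
Let $D$ be the cofibre of $\theta$.

\step{1} $D$ is bounded below. The cofibre of $\one\to\Lambda$ is $\Sigma i^!\one$. The function field $k'$ of a smooth $k$-variety is the residue field of a DVR $\sO'$ which is essentially smooth over $\sO$. Let $F'$ be its fraction field. The sections of $i^!\one$ over $k'$ are the fibre of the restriction of sections of $\one$ from $\sO'$ to $F'$. By \ref{A:conn} their homotopy groups vanish for $a-b<-2$. So $i^!\one$ is bounded below, and hence so is $D$.

\step{2} $D\wedge\HZ=0$. The spectrum $\HZ$ is cellular over $\sO$ by \ref{A:HM}. So the cofibre of $\HZ\to\Lambda\wedge\HZ$ is $\Sigma i^!\HZ$, which is $\Sigma^{-1,-1}\HZ$ by \ref{A:HZ}. The second component of $\theta$ thus induces an endomorphism of $\HZ_k$. Since $\HZ_k$ is the zero slice of the sphere, this endomorphism is an integer. That integer is the image of $\varpi$ under the boundary map in the localization sequence
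$$\sO^\times\to F^\times\to\pi_{-2,-1}(i^!\HZ)\cong\Z\to\operatorname{Pic}(\sO)=0.$$
So it is $\pm1$.

\step{3} By Step 2 and the filtration in \ref{A:HM}, $D\wedge\MGL\simeq D\wedge f_q\MGL$ for every $q$. By Step 1 the connectivity of the right side tends to infinity with $q$. So $D\wedge\MGL=0$. If $D[\frac12]\neq0$, let $P$ be its lowest homotopy module. Then $P/\eta$ is a homotopy module of $D[\frac12]\wedge\MGL$, so $P/\eta=0$. But $\eta=0$ on $\SH(k)[\frac12]$. Hence $P=0$, a contradiction.
\end{proof}

\begin{definition}\label{residue}
Let $X\in\SH(\Z)$ be cellular, and suppose that $\theta\wedge X$ is an equivalence. The \emph{residue map} is the composite
$$\partial:\pi_{a,b}(F,X)\to\pi_{a,b}(\Lambda\wedge X)\cong\pi_{a,b}(k,X)\oplus\pi_{a+1,b+1}(k,X)\to\pi_{a+1,b+1}(k,X).$$
\end{definition}

By Lemma \ref{purity} this applies to $\MGL\wedge I^s$ and to $\one/I^r$. It also applies to every cellular $X$ on which $2$ is invertible. The residue map is natural in $X$ and commutes with $\eta$. It kills the classes which come from $\sO$, and it sends $[\varpi]y$ to $y|_k$ when $y$ comes from $\sO$. In $\MGL$ we have $[uu']=[u]+[u']$. Therefore, for $X=\MGL\wedge I^s$,
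\begin{equation}\label{tame}
\partial([u]c)=v(u)\,c\qquad\text{for all } u\in F^\times \text{ and } c\in C^{s,*}.
\end{equation}

\begin{lemma}\label{exact}
\noindent\begin{enumerate}
\item If $x\in\pi_{a+2,b+1}(k)$ and $\gamma_\varpi(x)=0$, then there is $z\in\pi_{a+1,b}(F)$ such that $\partial z=x$ in $\pi_{a+2,b+1}(k,\one/I^r)$ for all $r$.
\item After inverting $2$, the following sequence is exact:
$$\pi_{a+1,b}(F)\xrightarrow{\ \partial\ }\pi_{a+2,b+1}(k)\xrightarrow{\ \gamma_\varpi\ }\pi_{a,b}(\sO)\to\pi_{a,b}(F).$$
\end{enumerate}
\end{lemma}
\begin{proof}
If $\gamma_\varpi(x)=0$, then by \eqref{MV} the class $[\varpi]x$ is the sum of the images of a class $z$ over $F$ and a class over $k$. The latter lies in the first summand in Definition \ref{residue}. This proves (1).

Now invert $2$, so that $\theta$ is an equivalence. The map $\delta$ kills the first summand of $\pi_{*,*}(\Lambda)$ and is $\gamma_\varpi$ on the second. This gives exactness at the second term. Let $g\in G_{a,b}(\sO)$. Then $g|_k$ maps to zero in $\pi_{a,b}(\Lambda)$, because it has the same image there as $g|_F$. So $g|_k=0$, and $g$ lies in the image of $\delta$.
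\end{proof}

\section{Failure of local acyclicity}

In this section we prove Theorem \ref{main} and its corollaries. The next lemma trades the valuation for a Galois automorphism.

\begin{lemma}\label{kummer}
Let $p$ be odd. There is an algebraic extension $L/F$ which is special, such that $U=\varprojlim L^\times/p^r$ is free of rank one over $\Z_p$ on the class of $\varpi$, and such that every $u\in F^\times$ maps to $v(u)$ times this class.
\end{lemma}
\begin{proof}
Put $F_\infty=F(\mu_{p^\infty})$ and $H=\Gal(F_\infty/F)\subset\Z_p^\times$. We first check that $H^1(H,\mu_{p^\infty})=0$. If the torsion subgroup of $H$ is nontrivial, it has order prime to $p$ and no nonzero invariants, so all cohomology vanishes. Otherwise $H$ is trivial or is $\Z_p$. In the latter case $H^1$ is the group of coinvariants of a nontrivial action on $\mu_{p^\infty}$, which is zero.

By Kummer theory and inflation-restriction, the map $F^\times\otimes\Q_p/\Z_p\to F_\infty^\times\otimes\Q_p/\Z_p$ is therefore injective. So the character $v\otimes1:F^\times\otimes\Q_p/\Z_p\to\Q_p/\Z_p$ extends to $F_\infty^\times\otimes\Q_p/\Z_p$. Fix compatible primitive roots of unity $\zeta_{p^r}$. By Kummer duality over $F_\infty$ there is $\sigma\in\Gal(\overline F/F_\infty)$ with
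$$\sigma(u^{1/p^r})=\zeta_{p^r}^{\,v(u)}\,u^{1/p^r}\qquad\text{for all }u\in F^\times,\ r\geq1.$$
Replace $\sigma$ by its $p$-component in the procyclic group it generates. Taking $u=\varpi$ shows that it then generates a copy of $\Z_p$. Let $L$ be its fixed field. Then $L$ is special, and evaluation at $\sigma$ identifies $U=H^1(L,\Z_p(1))$ with $\Z_p$. Under this identification $u$ goes to $v(u)$.
\end{proof}

\begin{proposition}\label{permanent}
Let $p$ be odd and let $n>0$ be divisible by $p-1$. For every $z\in\pi_{2n-s-1,n-1}(F)_{(p)}$, the class $h(\partial z)\in E^{s,2n}$ is a permanent cycle.
\end{proposition}
\begin{proof}
\step{1} We lift $z$ to $I^s$, working $p$-locally. There is nothing to do if $s=0$. Otherwise, Lemma \ref{layers}(1) shows that $z$ lifts to $I^{s-1}$, with symbol a cocycle in $C^{s-1,2n-2}_{(p)}$. Since $p-1$ does not divide $n-1$, we have $E^{s-1,2n-2}=0$ by \ref{A:ANSS}. So this cocycle is a coboundary, and we can change the lift to make its symbol zero. Thus $z$ lifts to some $\tilde z\in\pi_{2n-s-1,n-1}(F,I^s)_{(p)}$.

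By Lemma \ref{layers}(1) again, the symbol of $\tilde z$ is $\sum_l[u_l]c_l$ with $u_l\in F^\times$ and $c_l\in C^{s,2n}_{(p)}$. Put
$$c=\sum_lv(u_l)\,c_l.$$
By naturality of $\partial$ and \eqref{tame}, $\partial\tilde z$ is a lift of $\partial z$ with symbol $c$. So $h(\partial z)$ is the class of $c$.

\step{2} Let $L$ be as in Lemma \ref{kummer} and $\varphi$ as in Lemma \ref{compare} for $K=L$. Consider the map of towers
$$(\tau\varphi,\,[\varpi]\varphi):\ (J^r)^\wedge_p\oplus\Sigma^{-1}(J^r)^\wedge_p\longrightarrow\hG_{-1}(L,I^r).$$
By Lemma \ref{layers}(3), the homotopy of the $r$-th layer of the target is
$$\bigoplus_{m\geq0}\big(\Z_p\,\tau^{m+1}\oplus\Z_p\,\tau^m[\varpi]\big)\otimes C^{r,2m}.$$
So the map is an equivalence on layers. It therefore identifies the spectral sequence of the target, from $E_1$ on, with the direct sum of two copies of the classical $p$-complete Adams-Novikov spectral sequence.

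\step{3} The element $\tau^n\cdot\tilde z|_L$ lies in $\pi_{2n-s-1}\hG_{-1}(L,I^s)$. By the choice of $L$, its symbol is $\tau^n[\varpi]c$. Under Step 2 this corresponds to $(0,c)$. A symbol is a cycle for all differentials. Hence so is $c$ in the classical spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be odd, and let $x\in E^{s,2n}$ be nonzero with $\gamma(x)=0$. Then $p-1$ divides $n$ by \ref{A:ANSS}. By Lemma \ref{exact}(2), $x|_k=\partial z$ for some $z\in\pi_{2n-s-1,n-1}(F)_{(p)}$. So $x=h(x|_k)=h(\partial z)$ is a permanent cycle by Proposition \ref{permanent}. This proves (1). The classes $\beta_{p^i/p^i}$ of \ref{A:ANSS} give the listed bidegrees.

Let $p=2$ and $x=\alpha_{4j+3}\in\pi_{8j+5,4j+3}(\F_2)$. Suppose that $\gamma(x)=0$. By Lemma \ref{exact}(1) there is $z\in\pi_{8j+4,4j+2}(F)$ with $\partial z=x$ in $\one/I^r$ for all $r$. For this $z$ we have $a-b=4j+2$. So by \ref{A:two}(2), $\eta^Nz=0$ holds $2$-locally for some $N$. Taking $r\geq N+3$, we get
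$$\alpha_1^N\alpha_{4j+3}=h(\eta^N\partial z)=h(\partial(\eta^Nz))=0.$$
This contradicts \ref{A:ANSS}, and (2) follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{r5} and \ref{phantom}]
The first follows from Theorem \ref{main}(1) and Lemma \ref{exact}(2).

For the second, take $S=\Spec\Z$ and $f=p$. Let $x$ be one of the classes $\beta_{p^i/p^i}$ or $\alpha_{4j+3}$. The element $\gamma_p(x)\in\pi_{*,*}(\Z)$ is $p$-power torsion. It is nonzero because its restriction to $\Z_{(p)}$ is. By \eqref{MV} it vanishes over $\Z[\frac1p]$ and over $\F_p$, and every field is an algebra over one of these rings. By compactness of the spheres, $\pi_{a,b}(S)$ is the colimit over $N$ of the pointed unstable homotopy sets $[S^{a+2N-1,b+N},\A^N-0]_S$. So for large $N$ the element has an unstable representative which is null over $\Z[\frac1p]$ and over $\F_p$.
\end{proof}

\section{The Gersten kernel}

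Throughout this section $p$ is odd. We first show that every permanent cycle is realized in characteristic $0$ over a cyclotomic field.

\begin{proposition}\label{realize}
Let $n>0$ and $x\in Z^{s,2n}$. There are $m\geq1$ and $y\in\pi_{2n-s,n}(\Q(\mu_{p^m}))_{(p)}$ with $h(y)=x$.
\end{proposition}
\begin{proof}
The field $K=\Q(\mu_{p^\infty})$ is special \cite[II, \S3.3]{Serre}.

\step{1} Let $Q_r$ be the cofibre of $\tau^n:\hG_n(K,I^r)\to\hG_0(K,I^r)$. By Lemma \ref{layers}(3), $\tau^n$ is injective on the homotopy of the $r$-th layers. Its cokernel consists of the groups $\Z_p\otimes C^{r,2l}$ with $l\leq n-1$, in degree $2l-r$, and the groups $U\otimes C^{r,2l}$ with $1\leq l\leq n$, in degree $2l-1-r$. So the cofibre of $Q_{r+1}\to Q_r$ has no homotopy above degree $2n-1-r$. By Lemma \ref{converge}, $\lim_rQ_r=0$. Hence $Q_s$ has no homotopy above degree $2n-1-s$. It follows that
$$\tau^n:\hpi_{2n-s,n}(K,I^s)\to\hpi_{2n-s,0}(K,I^s)$$
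is surjective.

\step{2} Since $x$ is a permanent cycle, it is represented by the symbol $c$ of some $\tilde x\in\pi_{2n-s}(J^s)_{(p)}$. By Step 1, $\varphi(\tilde x)=\tau^n\tilde y$ for some $\tilde y\in\hpi_{2n-s,n}(K,I^s)$. The symbol of $\varphi(\tilde x)$ is $\tau^nc$, and $\tau^n$ is injective on layers. So $\tilde y$ has symbol $c$. Let $y$ be its image in $\hpi_{2n-s,n}(K)$.

\step{3} In weight $n$, the $E_2$-term of the tower over $K$ consists of groups $E^{r,2l}$ and $U\otimes E^{r,2l}$ with $l\geq n>0$. Each is killed by a power of $p$. By Lemma \ref{converge} the same holds for each $\hpi_{a,n}(K)$. Also $\Gamma_n(K)\otimes\Q=0$ by \ref{A:fields}. So $\Gamma_n(K)_{(p)}\simeq\hG_n(K)$. Thus $y\in\pi_{2n-s,n}(K)_{(p)}$ and $h(y)=x$. By continuity, $y$ is defined over some $\Q(\mu_{p^m})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
All groups are localized at $p$.

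\step{1} We prove (1). By Theorem \ref{main} it remains to show that $\gamma(x)=0$ for $x\in Z^{s,2n}$. First let $\sO=\Z_{(p)}$ and $\varpi=p$. Take $y$ as in Proposition \ref{realize}, and lift it to $\tilde y\in\pi_{2n-s,n}(\Q(\mu_{p^m}),I^s)$. Its symbol $c\in C^{s,2n}_{(p)}$ represents $x$. Let $\zeta$ be a primitive $p^m$-th root of unity, and put
$$\tilde z=\Tr_{\Q(\mu_{p^m})/\Q}\big([1-\zeta]\,\tilde y\big)\in\pi_{2n-s-1,n-1}(\Q,I^s).$$
The transfer commutes with taking symbols, and $c$ is defined over $\Q$. The norm of $1-\zeta$ is $p$. So by the projection formula the symbol of $\tilde z$ is $[p]c$. Let $z$ be the image of $\tilde z$ in $\pi_{2n-s-1,n-1}(\Q)$. Then $h(\partial z)=x$ by \eqref{tame}, so $\partial z=x$ by Proposition \ref{charp}. Lemma \ref{exact}(2) gives $\gamma_p(x)=0$.

For general $\sO$ write $p=u\varpi^e$ with $u\in\sO^\times$. By naturality, $\delta([p]x)=0$ over $\sO$. Since $\eta$ acts as zero on $\Lambda[\frac12]$, we have $[p]=[u]+e[\varpi]$ in $\pi_{-1,-1}(\Lambda)$. The class $[u]x$ comes from $k$, so it is killed by $\delta$. Hence $e\gamma(x)=0$. As $e$ is prime to $p$, we get $\gamma(x)=0$.

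\step{2} We prove (2). By Lemma \ref{exact}(2), $G_{a,b}(\sO)=\gamma_\varpi(\pi_{a+2,b+1}(k))$. Put $a'=a+2$ and $b'=b+1$. If $a'<b'$, then $\pi_{a',b'}(k)=0$. If $a'=b'$, this group is $\KM_{-b'}(k)$. It is then generated by products of units, which come from $\sO$ and are the residues of their products with $[\varpi]$. So $\gamma_\varpi$ kills it.

Let $a'>b'$. By Lemma \ref{layers}(2), the $E_2$-term for $\hpi_{a',b'}(k)$ in filtration $s$ is $\widehat K^{\rm M}_j(k)\otimes E^{s,2n}$, where $n-s=a'-b'$ and $n-j=b'$. Here $n>0$, so $E^{s,2n}$ is finite and this term equals $\KM_j(k)\otimes E^{s,2n}$. It is generated by the classes of symbols of the products
$$[\bar u_1]\cdots[\bar u_j]\,x,\qquad u_i\in\sO^\times,\quad x\in E^{s,2n}\subset\pi_{2n-s,n}(\F_p).$$
By Lemma \ref{converge} the filtration is finite, so these products generate $\hpi_{a',b'}(k)$. The fibre of $\Gamma_{b'}(k)_{(p)}\to\hG_{b'}(k)$ is a rational spectrum. Hence the kernel of $\pi_{a',b'}(k)\to\hpi_{a',b'}(k)$ is divisible. So $\pi_{a',b'}(k)$ is generated by a divisible subgroup and the displayed products. Now apply $\gamma_\varpi$, which is $\pi_{*,*}(\sO)$-linear up to sign, and use (1).

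\step{3} We prove (3). Let $k$ be perfect and $b\geq0$. By Proposition \ref{charp},
$$\pi_{a+2,b+1}(k)=E^{2b-a,2b+2}.$$
By Lemma \ref{exact}(2), $\gamma$ maps this group onto $G_{a,b}(\sO)$. By (1) its kernel is $Z^{2b-a,2b+2}$.

Finally let $k$ be algebraic over $\F_p$ and $b<0$. The right side of the formula is then zero. In weights at most $0$, both the rationalized and the $p$-completed stems of $k$ are concentrated in bidegree $(0,0)$, where they are $\Q$ and $\Z_p$. This follows from \ref{A:fields} and the proof of Proposition \ref{charp}. By the arithmetic square, $\pi_{a+2,b+1}(k)$ is zero unless it is $\pi_{0,0}(k)=\Z_{(p)}$. That group is generated by $\partial[\varpi]$. So $G_{a,b}(\sO)=0$.
\end{proof}

\section{Appendix}

We list the known results used above. For localization, continuity, the fact that $j_*$ preserves colimits, and finite \'etale transfers with their projection formula, see \cite{CD}. On $\pi_{-1,-1}(K,\MGL)=K^\times$ the transfer is the norm.

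\subsection{Connectivity}\label{A:conn}
Over a field, a motivic spectrum is $m$-connective if and only if its groups $\pi_{a,b}$ with $a-b<m$ vanish on the function fields of all smooth varieties. A spectrum which is $m$-connective for all $m$ is zero. The zeroth homotopy module of $\one$ is $\KMW_*$. The spectrum $I$ is connective, and the zeroth homotopy module of $\MGL$ is $\KMW_*/\eta$ \cite{Morel05,Morel12}, \cite[\S\S2--3]{Hoy}. If the field is not formally real, $\eta$ is killed by a power of $2$. Over a DVR $\sO'$, the group $\pi_{a,b}(\sO')$ vanishes for $a-b<-2$ \cite{SS,Dru}.

\subsection{The spectrum $\HZ$}\label{A:HZ}
Spitzweck's spectrum $\HZ$ is stable under base change, and over a field it is Voevodsky's. Over a DVR of mixed characteristic it represents Bloch-Levine motivic cohomology, and $i^!\HZ\simeq\Sigma^{-2,-1}\HZ$ \cite{Spi18}. Over a field it is the zero slice of the sphere \cite{Lev08}.

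\subsection{The Hopkins-Morel isomorphism}\label{A:HM}
Over every base, $\MGL/(a_1,a_2,\dots)\simeq\HZ$, where the $a_i$ are polynomial generators of $\MU_*$ \cite{BH26}. In characteristic $0$ this is \cite{Hoy}. Since $\MGL$ is cellular, so is $\HZ$. Over a field it follows that the $q$-th slice of $\MGL$ is $\Sigma^{2q,q}\HZ\otimes\MU_{2q}$, compatibly with the action of $\MU_*$, and that $f_q\MGL$ is $q$-connective \cite{Spi10}, \cite[\S8]{Hoy}.

\subsection{Motivic cohomology of fields}\label{A:fields}
For a field $K$, $H^i(K,\Z(j))=0$ if $j<0$ or $i>j$. In weights $0$ and $1$ the only nonzero groups are $H^0(K,\Z(0))=\Z$ and $H^1(K,\Z(1))=K^\times$. In characteristic $p$, the group $H^i(K,\Z/p^r(j))$ is $\KM_j(K)/p^r$ for $i=j$ and is zero otherwise, and $\KM_j(K)$ has no $p$-torsion \cite{GL}. In characteristic $0$, it is $H^i_{\text{\'et}}(K,\mu_{p^r}^{\otimes j})$ for $i\leq j$ \cite{Voe}. If $K$ is not formally real, then $\pi_{a,b}(K)\otimes\Q=H^{-a}(K,\Q(-b))$ \cite[\S16.2]{CD}. For $K$ algebraic over $\F_p$ this vanishes outside $(0,0)$, by Quillen's computation of the $K$-theory of finite fields.

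\subsection{Two results used only for $p=2$}\label{A:two}
\begin{enumerate}
\item $\hpi_{a,b}(\F_2)=0$ for $b<0$. This is part of the computation in \cite{BH26} of the $p$-complete stable stems of fields of characteristic $p$.
\item Over a field $K$ of characteristic different from $2$, $\pi_{a,b}(K,\one[\eta^{-1}])_{(2)}=0$ when $a-b\equiv2\pmod4$. This follows from the fibre sequence $\one[\eta^{-1}]_{(2)}\to\mathrm{kw}_{(2)}\to\Sigma^4\mathrm{kw}_{(2)}$ of \cite{BH20}, since the homotopy of $\mathrm{kw}$ lies in the stems $a-b$ divisible by $4$.
\end{enumerate}

\subsection{The classical spectral sequence}\label{A:ANSS}
The group $E^{s,t}$ is finite for $t>0$, and it vanishes unless $2(p-1)$ divides $t$. For odd $p$ and $i\geq1$, the class $\beta_{p^i/p^i}\in E^{2,\,2(p-1)p^{i+1}}$ supports a nonzero differential $d_{2p-1}$. For $i=1$ this is Toda's differential $d_{2p-1}\beta_{p/p}=\alpha_1\beta_1^p$ up to a unit, and no differential originates in a lower stem \cite{Rav78}, \cite[\S\S4.4, 6.4]{Rav}. For $p=2$, we have $\alpha_1^N\alpha_{4j+3}\neq0$ for all $N,j\geq0$ \cite[\S5.2]{Rav}, \cite{AM}.

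\end{document}
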